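\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{On Radial Isotropic Position:\\ A Short Analysis of Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Artstein-Avidan, Kaplan and Sharir showed that gradient descent brings a finite
set of vectors into approximate radial isotropic position, and they bounded its
running time when the prescribed weights lie deep inside the basis polytope.
We give a short proof of their main theorem.

A single minimization over a compact set of matrices shows both that the optimal
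solution exists and that it is small, so Barthe's existence theory is not needed.
A single identity for the Hessian shows that a gradient step acts on differences
as a stochastic matrix, so the iterates stay bounded without any projection.
The plain descent then meets the bound that was originally obtained by acceleration.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X=\{x_i\}_{i=1}^n$ be a set of unit vectors in $\RR^d$, and let
$c=(c_1,\ldots,c_n)$ be a vector of positive weights with $\sum_i c_i=d$.
We write $x\otimes x=xx^T$, and $|\cdot|$ for the Euclidean norm.

\begin{definition}{\bf Radial $c$-isotropy.}
An invertible matrix $T$ puts $X$ in \emph{radial $c$-isotropic position} if the
unit vectors $z_i=Tx_i/|Tx_i|$ satisfy $\sum_i c_i\,z_i\otimes z_i=I_d$.
\end{definition}

This position is a basic tool in functional analysis~\cite{Bar}, communication
complexity~\cite{For} and robust subspace recovery~\cite{HM}.
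Barthe~\cite{Bar} showed that it can be reached exactly when $c$ is in the relative
interior of the \emph{basis polytope} $K_X$, the convex hull of the indicator
vectors of the bases contained in $X$. He obtained the transformation by
minimizing, over $t\in\RR^n$, the function
\[
f(t)=\log\det Q(t)-\iprod{c}{t},\qquad\text{where}\qquad
Q(t)=\sum_{i=1}^n e^{t_i}x_i\otimes x_i .
\]
Artstein-Avidan, Kaplan and Sharir~\cite{AKS} analyzed gradient descent on $f$
under the following quantitative assumption.

\begin{definition}{\bf Deep weights \cite{AKS}.}
For $\eta,\delta>0$, the vector $c$ is \emph{$(\eta,\delta)$-deep inside $K_X$} if
every subspace $E$ of dimension $k$, $1\le k\le d-1$, satisfies
\begin{equation}\label{eq:deep}
\sum_{i\,:\,\dist(x_i,E)\le\delta}c_i\le k(1-\eta).
\end{equation}
\end{definition}

We assume \eqref{eq:deep} throughout. For $d\ge2$ it forces $X$ to span $\RR^d$,
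and it forces $\eta,\delta<1$. For $d=1$ it is void, and we take $\eta,\delta<1$
there too. In particular, $Q(t)$ is always positive definite.

\paragraph{Our results.}
We prove the main theorem of \cite{AKS} in the following, slightly stronger, form.
Here $c_{\min}$ and $c_{\max}$ are the smallest and the largest weight.

\begin{thm}\label{thm:main}
Let $c$ be $(\eta,\delta)$-deep inside $K_X$, and let $0<\eps<1$.

\smallskip\noindent{\bf (a)}
The function $f$ has exactly one minimizer $t^*$ with $\min_i t_i^*=0$, and
\[
|t^*|_\infty\le\log\frac{c_{\max}}{c_{\min}}+(d-1)\log\frac{e}{\eta\delta^2}
\le\log\frac{1}{c_{\min}}+(d-1)\log\frac{8}{\eta\delta^2}.
\]

\noindent{\bf (b)}
Gradient descent, started at the origin, finds in at most $3|t^*|/\sqrt\eps$
iterations a vector $s$ for which $Q^{-1/2}(s)$ puts $X$ in radial
$c_{\rm apx}$-isotropic position, with $|c_{\rm apx}-c|\le\sqrt\eps$.

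\smallskip\noindent{\bf (c)}
After an initial change of coordinates, each iteration takes $O(nd^2+n\log b)$
arithmetic operations on words of $b=O(\log n+|t^*|_\infty+\log\frac1\eps)$ bits.
\end{thm}

Theorem 1.5 of \cite{AKS} asserts the second bound in (a), a cost of
$O(nd^2\log b)$ per iteration, and two iteration counts:
$O(|t^*|^2/\eps)$ for gradient descent, and $O(\sqrt n|t^*|_\infty/\sqrt\eps)$
with acceleration. The number $N$ of iterations in (b) meets both counts, because
$N\le N^2\le9|t^*|^2/\eps$ and $|t^*|\le\sqrt n|t^*|_\infty$.

\medskip
The proof occupies Sections~\ref{sec:position} and~\ref{sec:gd}, and it rests on two observations.

\medskip\noindent{\bf (1)}
The Hessian of $f$ is $\frac14(I_n-S)$, where $S$ is the entrywise square of an
orthogonal reflection, and is therefore stochastic. This gives convexity and
smoothness. It also confines the iterates to a small cube, and it keeps rounding
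errors from being amplified. In \cite{AKS} the confinement is enforced by
projecting onto a region defined in terms of $\eta$ and $\delta$.

\medskip\noindent{\bf (2)}
The bound on $|t^*|_\infty$ in \cite{AKS} is derived from an exact solution, whose
existence comes from Barthe's theorem, by way of Legendre duality, two
descriptions of $K_X$, and a theory of irreducibility. But the bound needs only a
one-sided optimality condition, and that condition already holds at a minimizer
over a compact set. The bound then shows that the constraint is inactive, and
existence follows at no extra cost.

\medskip\noindent
Beyond calculus and linear algebra, we quote just two standard facts on
finite-precision arithmetic, both for part (c). Appendix~\ref{app}, which is not
used in the proof, treats Nesterov's method itself, and also improves the strong
convexity bounds of \cite{AKS}.

\paragraph{Related work.}
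The estimate for consecutive eigenvalues in Lemma~\ref{lem:exist} is a streamlined
form of \cite[Lemma 4.3]{AKS}, which was extended by Jambulapati, Li and
Tian~\cite{JLT}. What we add is its use at a constrained minimizer. The function
that we minimize there is, in essence, the likelihood behind Tyler's scatter
estimator. Qualitative existence proofs by compactness go back to Kent and
Tyler~\cite{KT} and to Forster~\cite{For}. The entries of the Hessian were computed
in \cite{AKS}, and its structure as a graph Laplacian is central to \cite{JLT}.
The link between order preservation and nonexpansiveness in $\ell_\infty$ is
classical~\cite{CT}. The $O(1/k)$ decay of the gradient in Lemma~\ref{lem:gd} is a
known property of smooth convex functions~\cite{Nes,DW}, and we include its short proof.

\paragraph{Other algorithmic approaches.}
The problem has also been solved by the ellipsoid method~\cite{HM}, by strongly
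polynomial iterations~\cite{DTK,DR}, and by an implicit Newton method~\cite{JLT}.
These algorithms are faster at high accuracy. Our concern here is only the
simplicity of the analysis of gradient descent.

\section{Putting a set in radial isotropic position:\\ Existence and uniqueness}
\label{sec:position}

\subsection{The gradient and the Hessian}

For $t\in\RR^n$, put $u_i=e^{t_i/2}Q^{-1/2}(t)x_i$ and $\ell_i(t)=|u_i|^2$. Then
\begin{equation}\label{eq:iso}
\sum_{i=1}^n u_i\otimes u_i=I_d .
\end{equation}
In other words, $Q^{-1/2}(t)$ puts $X$ in radial $\ell(t)$-isotropic position.
By \eqref{eq:iso}, the Gram matrix $\Pi=(\iprod{u_i}{u_j})_{i,j}$ is an orthogonal
projection, so $\ell_i(t)\le1$. Since $\sum_ic_i=d$, the function $f$ does not
change when a multiple of $\one=(1,\ldots,1)$ is added to $t$.

\begin{lem}\label{lem:hess}
We have $\nabla f(t)=\ell(t)-c$, and the Hessian of $f$ is $H(t)=\frac14(I_n-S)$,
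where $S=S(t)$ is a symmetric stochastic matrix. Moreover,
$0\preceq H(t)\preceq\frac12I_n$, and
\begin{equation}\label{eq:lap}
y^TH(t)y=\sum_{i<j}\iprod{u_i}{u_j}^2(y_i-y_j)^2\qquad\text{for all }y\in\RR^n .
\end{equation}
\end{lem}

\noindent{\bf Proof.}
The rules $\partial_i\log\det Q=\tr(Q^{-1}\partial_iQ)$ and
$\partial_jQ^{-1}=-Q^{-1}(\partial_jQ)Q^{-1}$ give
\[
\partial_if=e^{t_i}x_i^TQ^{-1}x_i-c_i=\Pi_{ii}-c_i,\qquad
H_{ij}=(I_n)_{ij}\Pi_{ii}-\Pi_{ij}^2 .
\]
Hence $S=I_n-4H$ has the entries $S_{ij}=\bigl((I_n-2\Pi)_{ij}\bigr)^2$.
The reflection $I_n-2\Pi$ is symmetric and orthogonal, so $S$ is symmetric and
nonnegative, with all row sums equal to $1$. Its eigenvalues thus lie in $[-1,1]$,
and $y^T(I_n-S)y=\sum_{i<j}S_{ij}(y_i-y_j)^2$. \hfill$\Box$

\subsection{Existence, and bounding $|t^*|_\infty$}

\begin{lem}\label{lem:exist}
Put $\rho=(e/(\eta\delta^2))^{(d-1)/2}$. There is a vector $t$ with $\ell(t)=c$ and
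\[
\max_it_i-\min_it_i\le\log(c_{\max}/c_{\min})+2\log\rho .
\]
\end{lem}

\noindent{\bf Proof.}
For an invertible matrix $T$, let $z_i=Tx_i/|Tx_i|$ and
$h(T)=\sum_ic_i\log|Tx_i|-\log|\det T|$. For every symmetric matrix $B$,
\begin{equation}\label{eq:der}
\frac{d}{d\tau}\,h\bigl((I_d+\tau B)T\bigr)\Big|_{\tau=0}
=\sum_ic_i\iprod{Bz_i}{z_i}-\tr B .
\end{equation}
Let $T$ minimize $h$ over the compact set $\mathcal C$ of matrices whose singular
values lie in $[1,2\rho]$. Replacing $T$ by $(T^TT)^{1/2}$ changes neither $h$ nor
the singular values, so we may take $T$ positive definite, with eigenvalues
$\lambda_1\le\cdots\le\lambda_d$.

Suppose that $\lambda_k<\lambda_{k+1}$. Let $E$ be the span of the first $k$
eigenvectors, and let $P$ be the orthogonal projection onto $E$. For small $\tau>0$,
the matrix $(I_d+\tau P)T$ is still in $\mathcal C$, so \eqref{eq:der} is nonnegative
for $B=P$. If $\dist(x_i,E)>\delta$, then $|PTx_i|\le\lambda_k$ and
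$|Tx_i|\ge\lambda_{k+1}\delta$. By \eqref{eq:deep}, the other vectors have total
weight at most $k(1-\eta)$. Therefore
\[
k\le\sum_ic_i|Pz_i|^2\le k(1-\eta)+\frac{d\lambda_k^2}{\lambda_{k+1}^2\delta^2},
\qquad\text{so}\qquad
\frac{\lambda_{k+1}^2}{\lambda_k^2}\le\frac{d}{k\eta\delta^2}.
\]
The last inequality is trivial when $\lambda_k=\lambda_{k+1}$. Multiplying over $k$,
and using $\prod_{k=1}^{d-1}\frac dk=\prod_{k=1}^{d-1}(1+\frac1k)^k\le e^{d-1}$,
we get $\lambda_d/\lambda_1\le\rho$.

Now $h$ is invariant under scaling. We may thus scale $T$ so that $\lambda_1=3/2$,
and then $T$ is an interior point of $\mathcal C$. Hence \eqref{eq:der} vanishes for
every symmetric $B$, which means that $\sum_ic_i\,z_i\otimes z_i=I_d$.
Define $t$ by $e^{t_i}=c_i/|Tx_i|^2$. Then $TQ(t)T=I_d$, so $T=Q^{-1/2}(t)$,
$u_i=\sqrt{c_i}\,z_i$, and $\ell(t)=c$. Finally, every $e^{t_i}$ lies between
$c_{\min}/\lambda_d^2$ and $c_{\max}/\lambda_1^2$. \hfill$\Box$

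\medskip\noindent{\bf Proof of Theorem~\ref{thm:main}(a).}
The vector $t$ of Lemma~\ref{lem:exist} is a critical point of the convex function
$f$. Hence $t^*=t-(\min_it_i)\one$ is a minimizer, and it satisfies the first bound.
The second bound follows because $c_i=\ell_i(t)\le1$.

Let $t^*+y$ be any minimizer. Then $f$ is constant between $t^*$ and $t^*+y$, so
$y^TH(t^*)y=0$. By \eqref{eq:lap}, $u_i\perp u_j$ whenever $y_i\ne y_j$.
If $y$ were not a multiple of $\one$, the $u_i$ with $y_i=y_1$ and those with
$y_i\ne y_1$ would span two nonzero orthogonal subspaces. Their images under
$Q^{1/2}(t^*)$ would cover $X$ and have dimensions $k,k'\ge1$ with $k+k'\le d$.
Then \eqref{eq:deep} would give $d\le(k+k')(1-\eta)<d$, which is absurd. \hfill$\Box$

\section{Approximating radial isotropy by gradient descent}\label{sec:gd}

\subsection{The exact iteration}

Put $L=|t^*|_\infty$ and $G(t)=t-2\nabla f(t)$. The descent is $t^{(0)}={\bf 0}$,
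$t^{(k+1)}=G(t^{(k)})$, and we write $g_k=\nabla f(t^{(k)})$.

\begin{lem}\label{lem:gd}
The map $G$ is nonexpansive in the Euclidean norm. For every $m\ge0$, we have
$|t^{(m)}|_\infty\le L$ and $|g_m|\le|t^*|/(m+1)$.
\end{lem}

\noindent{\bf Proof.}
The Jacobian of $G$ is $\frac12(I_n+S)$. Averaging it along a segment, we get
\begin{equation}\label{eq:J}
G(t)-G(t')=J(t-t'),\qquad\text{with $J$ symmetric and stochastic}.
\end{equation}
So $G$ is nonexpansive. Since $G(t^*)=t^*$, the coordinates of $t^{(k+1)}-t^*$ are
averages of those of $t^{(k)}-t^*$. They start in $[-L,0]$, so they stay there,
and $|t^{(m)}|_\infty\le L$.

Since $2g_k=t^{(k)}-t^{(k+1)}$, nonexpansiveness also shows that $|g_k|$ is
nonincreasing. By $H\preceq\frac12I_n$ and Taylor's formula,
\begin{equation}\label{eq:descent}
f(G(t))\le f(t)-|\nabla f(t)|^2 .
\end{equation}
Hence $\phi_k=f(t^{(k)})-f(t^*)$ satisfies $\phi_{k+1}\le\phi_k-|g_k|^2$, and so
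$\phi_k\ge(m-k+1)|g_m|^2$ for $k\le m$. Convexity gives
$\phi_k\le\iprod{g_k}{t^{(k)}-t^*}$, and therefore
\[
|t^{(k+1)}-t^*|^2\le|t^{(k)}-t^*|^2-4\phi_k+4|g_k|^2\le|t^{(k)}-t^*|^2-4\phi_{k+1}.
\]
Summing over $k<m$, we obtain $|t^*|^2\ge4\sum_{k=1}^m\phi_k\ge2m(m+1)|g_m|^2$.
This proves the claim for $m\ge1$. For $m=0$, we have $|g_0|\le|t^*|/2$ by
$H\preceq\frac12I_n$. \hfill$\Box$

\medskip
As $g_m=\ell(t^{(m)})-c$, this already proves (b) in exact arithmetic.
It remains to handle finite precision.

\subsection{Computing the gradient}

An invertible linear change of coordinates does not affect
$\ell_i(t)=e^{t_i}x_i^TQ^{-1}(t)x_i$. We therefore begin by replacing each $x_i$ by
$w_i=Wx_i$, where $W$ is the inverse Cholesky factor of $Q({\bf 0})$, so that
$\sum_iw_i\otimes w_i=I_d$. This is done once, in $O(nd^2)$ operations. The
iterations regard the $w_i$ as their input, and read them to the working
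precision.\footnote{Since $\delta^2I_d\preceq Q({\bf 0})\preceq nI_d$, this one step
uses $O(\log(n/\delta))$ additional bits of the $x_i$. Some such step is implicit in
the word length claimed in \cite{AKS}. Indeed, a set in general position can lie in
an arbitrarily small cap while $t^*={\bf 0}$ (take $n>d$ and $c=\ell({\bf 0})$), and
short words cannot tell its points apart.}

We use two standard facts about $b$-bit floating-point arithmetic.

\smallskip\noindent{\bf (i)}
Let $M$ be a positive definite $d\times d$ matrix with condition number at most
$2^b/\poly(d)$. Then Cholesky's method for $Mv=w$ runs to completion, and its output
solves $(M+M')v=w$ exactly, for some $M'$ with $\|M'\|\le\poly(d)2^{-b}\|M\|$
\cite[Section 10.1]{Hig}.

\smallskip\noindent{\bf (ii)}
A square root, or an exponential $e^a$ with $|a|\le b$, can be computed to $b$ bits
at the cost of $O(\log b)$ multiplications of $O(b)$-bit words~\cite{Bre}.

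\begin{lem}\label{lem:cost}
Given $s$ with $|s|_\infty\le r$, and $0<\zeta<1$, one can compute $\nabla f(s)$ to
within Euclidean distance $\zeta$ by $O(nd^2+n\log b)$ operations on words of
$b=O(\log n+r+\log\frac1\zeta)$ bits.
\end{lem}

\noindent{\bf Proof.}
Form $M=\sum_ie^{s_i}w_i\otimes w_i$, factor it, solve the $n$ systems $Mv_i=w_i$,
and output the numbers $e^{s_i}\iprod{w_i}{v_i}-c_i$. By (ii), the cost is as stated.
We have $|w_i|\le1$ and $e^{-r}I_d\preceq M\preceq e^rI_d$. The rounding in forming
$M$ and, by (i), in solving the systems amounts to perturbing $M$ by at most
$\poly(n)e^r2^{-b}$. Since $\|M^{-1}\|\le e^r$, the error in the output is at most
$\poly(n)e^{4r}2^{-b}$, which is below $\zeta$ for a suitable $b$ of the stated order.
\hfill$\Box$

\subsection{The iteration with approximate gradients}

The algorithm starts at $s^{(0)}={\bf 0}$. In step $k$, it uses Lemma~\ref{lem:cost}
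to compute a fixed-point vector $\gamma_k$ with
\[
|\gamma_k-\nabla f(s^{(k)})|\le\zeta_k:=\frac{\sqrt\eps}{8(k+1)^2}.
\]
If $|\gamma_k|\le\frac34\sqrt\eps$, it outputs $s=s^{(k)}$. Otherwise it sets
$s^{(k+1)}=s^{(k)}-2\gamma_k$. The iteration does not use $\eta$, $\delta$ or $L$.

\medskip\noindent{\bf Proof of Theorem~\ref{thm:main}(b) and (c).}
The output satisfies $|\ell(s)-c|=|\nabla f(s)|\le\sqrt\eps$, so by \eqref{eq:iso}
we can take $c_{\rm apx}=\ell(s)$. Since $G$ is nonexpansive, the errors merely add up:
\[
|s^{(k)}-t^{(k)}|\le2\sum_{j<k}\zeta_j\le\tfrac12\sqrt\eps,
\qquad\text{and so}\qquad
|\gamma_k-g_k|\le\zeta_k+\tfrac14\sqrt\eps\le\tfrac38\sqrt\eps .
\]
Thus the algorithm has stopped by the time $|g_k|\le\frac13\sqrt\eps$. By
Lemma~\ref{lem:gd}, this holds for $k=\lfloor3|t^*|/\sqrt\eps\rfloor$, which proves (b).
In every step, $|s^{(k)}|_\infty\le L+1$ and $k\le3L\sqrt{n/\eps}$.
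Lemma~\ref{lem:cost}, with $r=L+1$ and $\zeta=\zeta_k$, now gives (c). \hfill$\Box$

\appendix

\section{Two supplements to Section~\ref{sec:gd}}\label{app}

\subsection{Nesterov's method}

Theorem~\ref{thm:main} makes momentum unnecessary, but the accelerated method obeys
the same bounds. As in \cite{AKS}, we run it in a box that contains $t^*$. Let
$R=O(1+L)$ be an integer with $R\ge L$, and let $P$ be the projection onto $[0,R]^n$.
Starting from $p^{(0)}=q^{(0)}={\bf 0}$, iterate
\[
p^{(k)}=P\bigl(q^{(k-1)}-2(\nabla f(q^{(k-1)})+\xi_k)\bigr),\qquad
q^{(k)}=p^{(k)}+\tfrac{k-1}{k+2}\bigl(p^{(k)}-p^{(k-1)}\bigr),
\]
where $\xi_k$ collects the rounding errors. For any convex function with a
$\frac12$-Lipschitz gradient and a minimizer $t^*$ in the box,
\cite[Proposition 2]{SLB} gives
\[
f(p^{(k)})-f(t^*)\le\frac{1}{(k+1)^2}\Bigl(|t^*|+4\sum_{j\le k}j|\xi_j|\Bigr)^2 .
\]
Take $|\xi_j|\le\sqrt\eps/j^3$. By \eqref{eq:descent},
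$|\nabla f(p^{(k)})|\le(|t^*|+7\sqrt\eps)/(k+1)$. So $O(|t^*|/\sqrt\eps)$ iterations
suffice, and none is needed if $|t^*|\le\sqrt\eps$. Since $|q^{(k)}|_\infty\le2R$,
Lemma~\ref{lem:cost} again gives the cost in Theorem~\ref{thm:main}(c).

\subsection{Strong convexity}

The second theorem of \cite{AKS} gives linear convergence in terms of a condition
number $\kappa$. A quantitative form of our uniqueness argument improves the general
bound on $\kappa$ given there by a factor of $2dn(1+\sqrt n e^L/\delta)^{2d}$.
We state the result for the plain descent only.

\begin{thm}\label{thm:strong}
For $n\ge2$, we have $|g_k|\le\frac12e^{-k/\kappa}|t^*|$ with
$\kappa=n^3e^{2L}/(4\delta^2)$. If $n>d$, and every $d$ vectors of $X$ have squared
determinant at least $\Delta>0$, the same holds with
\[
\kappa=\frac{e^{2dL}}{2\Delta}\cdot\frac{n(n-1)}{d(n-d)}.
\]
Hence the algorithm of Section~\ref{sec:gd} stops after
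$O(\kappa\log(2+|t^*|/\eps))$ iterations.
\end{thm}

\noindent{\bf Proof.}
It suffices to show that $y^TH(t)y\ge|y|^2/(2\kappa)$ whenever $|t|_\infty\le L$ and
$y\perp\one$. Indeed, the matrix $J$ in \eqref{eq:J}, for the pair $t^{(k)},t^*$, then
has norm at most $1-1/\kappa$ on $\one^\perp$. So the component of $t^{(k)}-t^*$ in
$\one^\perp$ has length at most $e^{-k/\kappa}|t^*|$, and $|g_k|$ is at most half of that.

Let $A$ be a nonempty proper subset of the indices, and let $\mu_1,\ldots,\mu_d\in[0,1]$
be the eigenvalues of $M=\sum_{i\in A}u_i\otimes u_i$. By \eqref{eq:iso},
\[
\Xi(A):=\sum_{i\in A,\;j\notin A}\iprod{u_i}{u_j}^2=\tr\bigl(M(I_d-M)\bigr)
=\sum_k\mu_k(1-\mu_k).
\]
Let $F$ be the span of the eigenvectors with $\mu_k>1/2$; such a splitting is also
used in \cite{DR}. Then
\[
\sum_{i\in A}\dist(u_i,F)^2+\sum_{j\notin A}\dist(u_j,F^\perp)^2
=\sum_k\min\{\mu_k,1-\mu_k\}\le2\,\Xi(A).
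\]
We have $x_i=e^{-t_i/2}Q^{1/2}u_i$ and $e^{-t_i}\|Q\|\le ne^{2L}$. If
$2ne^{2L}\Xi(A)\le\delta^2$, the $x_i$ with $i\in A$ would thus be within $\delta$ of
$Q^{1/2}F$, and the others within $\delta$ of $Q^{1/2}F^\perp$. Both subspaces would be
nonzero, as $\delta<1$, and \eqref{eq:deep} would give $d\le(1-\eta)d$.
Hence $\Xi(A)>\delta^2/(2ne^{2L})$.

Order the coordinates so that $y_1\le\cdots\le y_n$. For $i<j$ we have
$(y_j-y_i)^2\ge\sum_{i\le k<j}(y_{k+1}-y_k)^2$. Also $|y|^2\le n(y_n-y_1)^2/4$, because
$y\perp\one$. By \eqref{eq:lap} and the Cauchy--Schwarz inequality,
\[
y^THy\ge\sum_{k=1}^{n-1}(y_{k+1}-y_k)^2\,\Xi(\{1,\ldots,k\})
\ge\frac{\delta^2}{2ne^{2L}}\cdot\frac{(y_n-y_1)^2}{n}
\ge\frac{2\delta^2}{n^3e^{2L}}|y|^2 .
\]

For the second bound we follow \cite[Section 4.7]{AKS}. By the Cauchy--Binet formula,
$\det Q(t)=\sum_{|B|=d}\Delta_Be^{\iprod{t}{\one_B}}$, where $\one_B$ is the indicator
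vector of $B$ and $\Delta_B\in[\Delta,1]$ is the squared determinant of $(x_i)_{i\in B}$.
So $y^THy$ is the variance of $\iprod{y}{\one_B}$ when $B$ is drawn with probability
proportional to its term in this sum. Each probability is at least $\Delta e^{-2dL}$
times the uniform one. Since the variance of a random variable $Z$ is
$\min_a{\mathbb E}(Z-a)^2$, our variance is at least $\Delta e^{-2dL}$ times the variance
for uniform $B$, which is $\frac{d(n-d)}{n(n-1)}|y|^2$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AKS}
S. Artstein-Avidan, H. Kaplan and M. Sharir,
On radial isotropic position: Theory and algorithms,
arXiv:2005.04918, 2020.

\bibitem{Bar}
F. Barthe,
On a reverse form of the Brascamp--Lieb inequality,
{\it Invent. Math.} 134 (1998), 335--361.

\bibitem{Bre}
R. P. Brent,
Fast multiple-precision evaluation of elementary functions,
{\it J. ACM} 23 (1976), 242--251.

\bibitem{CT}
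M. G. Crandall and L. Tartar,
Some relations between nonexpansive and order preserving mappings,
{\it Proc. Amer. Math. Soc.} 78 (1980), 385--390.

\bibitem{DR}
D. Dadush and A. Ramachandran,
Strongly polynomial frame scaling to high precision,
arXiv:2402.04799, 2024.

\bibitem{DTK}
I. Diakonikolas, C. Tzamos and D. M. Kane,
A strongly polynomial algorithm for approximate Forster transforms and its
application to halfspace learning,
arXiv:2212.03008, 2022.

\bibitem{DW}
J. Diakonikolas and P. Wang,
Potential function-based framework for making the gradients small in convex and
min-max optimization,
arXiv:2101.12101, 2021.

\bibitem{For}
J. Forster,
A linear lower bound on the unbounded error probabilistic communication complexity,
{\it J. Comput. System Sci.} 65 (2002), 612--625.

\bibitem{HM}
M. Hardt and A. Moitra,
Algorithms and hardness for robust subspace recovery,
{\it Proc. 26th Conference on Learning Theory}, 2013, 354--375.

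\bibitem{Hig}
N. J. Higham,
{\it Accuracy and Stability of Numerical Algorithms}, 2nd edition,
SIAM, Philadelphia, 2002.

\bibitem{JLT}
A. Jambulapati, J. Li and K. Tian,
Radial isotropic position via an implicit Newton's method,
arXiv:2504.05687, 2025.

\bibitem{KT}
J. T. Kent and D. E. Tyler,
Maximum likelihood estimation for the wrapped Cauchy distribution,
{\it J. Appl. Statist.} 15 (1988), 247--254.

\bibitem{Nes}
Yu. Nesterov,
How to make the gradients small,
{\it Optima} 88 (2012), 10--11.

\bibitem{SLB}
M. Schmidt, N. Le Roux and F. Bach,
Convergence rates of inexact proximal-gradient methods for convex optimization,
arXiv:1109.2415, 2011.

\end{thebibliography}

\end{document}
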